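\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{amsthm}

\title[Anomalous singular homology]{Anomalous singular homology can be any countable abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\begin{abstract}
Barratt and Milnor discovered that a compact metric space can have nontrivial singular homology in degrees above its dimension. We prove that such a homology group can be infinite cyclic: for every odd $n$ there is a Peano continuum of dimension at most $5$ with the same odd degree homology as the $n$-sphere. From this we deduce that every sequence of countable abelian groups is the sequence of even degree singular homology groups of a continuum in $\mathbb{R}^{17}$, and likewise for odd degrees.
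\end{abstract}

\maketitle

\begin{section}{Introduction}

Join countably infinitely many spheres of dimension $r$ at a point $o$, letting their diameters tend to zero. The result is the $r$-dimensional earring. It is a compact metric space of dimension $r$ and it is a manifold away from $o$. Nevertheless Barratt and Milnor \cite{BM} showed that for $r \geq 2$ its rational singular homology is uncountable in every degree $q > 1$ with $q \equiv 1 \pmod{r - 1}$. Following them, we call singular homology in degrees above the covering dimension \emph{anomalous}. Polyhedra have none, nor do one-dimensional metric spaces \cite{CF}, and anomalous classes are invisible to \v{C}ech homology.

Which groups can be anomalous? Experience in degree one suggests that there is little choice. The harmonic archipelago and the Griffiths double cone have trivial first \v{C}ech homology, and for both spaces the first singular homology is $(\prod_{\omega}\Z)/(\bigoplus_{\omega}\Z)$ \cite{KR}, \cite{EF}. Corson \cite{Cor} has proved the conjecture of Cannon and Conner that even their fundamental groups are isomorphic, and he places many other wild groups in the same isomorphism class. There are also general constraints. If $X$ is a \emph{Peano continuum} (a connected, locally connected, compact metrizable space) then $\pi_1(X)$ is finitely generated or uncountable \cite{Sh}, and the same is true of $H_1(X)$ \cite{CoCo}. The part of $H_1(X)$ which \v{C}ech homology fails to see is always cotorsion (see \cite{CHKP2}, and \cite{HH} for earlier cases), and so it has no nontrivial homomorphism to $\Z$.

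The evidence in higher degrees points the same way. The anomalous classes of Barratt and Milnor are infinite sums of Whitehead products, and where one infinite sum can be formed so can continuum many. In each anomalous degree the Hurewicz image in the homology of an earring is cotorsion \cite[Theorem 5.5]{CHKP1}. As far as we know, every nontrivial anomalous group found until now is uncountable. We show that none of this is forced. Homology is singular throughout, with integer coefficients unless others are named.

\begin{bigtheorem}\label{themain}
For each odd $n \geq 1$ there is a Peano continuum $X_n$ of dimension at most $5$ such that $H_n(X_n) \simeq \Z$, $H_q(X_n) = 0$ for every other odd $q$, and all homology groups of $X_n$ are torsion-free.
\end{bigtheorem}

Thus a five-dimensional Peano continuum can have $H_{1001} \simeq \Z$. The spaces $X_n$ can be used in place of spheres, which gives a much more general statement.

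\begin{bigtheorem}\label{allgroups}
Let $\{A_n\}_{n \geq 1}$ be a sequence of countable abelian groups.
\begin{enumerate}
\item There is a path connected compact metric space $X$ of dimension at most $7$ with $H_n(X) \simeq A_n$ for all even $n \geq 2$.
\item There is a path connected compact metric space $X$ of dimension at most $8$ with $H_n(X) \simeq A_n$ for all odd $n \geq 1$.
\end{enumerate}
\end{bigtheorem}

By the Menger--N\"obeling theorem these spaces embed in $\mathbb{R}^{17}$. In particular \emph{for every $n \geq 1$, every countable abelian group is the $n$th singular homology group of a compact subset of $\mathbb{R}^{17}$}. When the group is finitely generated the proof gives a Peano continuum. Local connectivity cannot be required in part (2) in general, by the theorem of \cite{CoCo} just quoted. Realization of countable groups by compact metric spaces has been studied by Virk \cite{V}, among others. What is new here is that the dimension does not grow with the degree.

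We do not control the groups in degrees of the opposite parity. We do not know whether all degrees can be prescribed at once, or even whether a compact metric space of dimension less than $n$ can have the homology of $S^n$. No effort has been made to optimize the dimensions.

The idea of the proof is that a small group can be a kernel of maps between large ones. For example, the elements of $(\prod_{\omega}\Z)/(\bigoplus_{\omega}\Z)$ which are fixed by the shift form a copy of $\Z$. Homology classes of the $3$-dimensional earring can be described by multilinear forms on a free abelian group of infinite rank, taken modulo products of shorter forms. Linear changes of variable are induced by continuous maps. We write down finitely many linear conditions which are satisfied only by the multiples of one class, and we impose them all with a single mapping cone. The number of conditions grows with the degree, but this has no effect on the dimension. The main difficulty is that the conditions hold only modulo products. It is overcome by letting a polynomial ring in two variables act on the spheres of the earring, in a way which is generic modulo every prime.

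The closest earlier work on the higher homotopy of earrings is that of Eda and Kawamura \cite{EK} and Brazas \cite{Br1}, \cite{Br2}, and we use the infinite concatenation of homotopies found there. Other borrowed ideas are credited where they appear. Section \ref{Background} proves what we need about the homology of the earring. Section \ref{strategysection} turns a system of conditions into a space. Section \ref{diagonal} contains the two lemmas on diagonal forms which drive the argument, and Section \ref{conditions} gives the conditions and solves them. Both theorems are deduced in Section \ref{Concludingarg}.

\end{section}

\begin{section}{A combinatorial description of the homology of the earring}\label{Background}

In this section we describe the homology of the $3$-dimensional earring in terms of functions on words. We pass through the loop space. The letter $\F$ always denotes a prime field, that is, $\Q$ or $\Z/p$.

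\begin{subsection}{The earring and its loop space}

For a countable set $I$ let $\E_I$ be the one-point compactification of $I \times \mathbb{R}^3$, based at the added point $o$. This is a wedge of $3$-spheres when $I$ is finite and is the $3$-dimensional earring when $I$ is infinite. It is simply connected \cite{EK}. For $J \subseteq I$ there is a retraction $\E_I \rightarrow \E_J$ which collapses the other spheres.

We call a space \emph{standard} if it is a finite, possibly empty, product of loop spaces $\Omega S^m$ with $m \geq 3$ odd. We use the following classical facts. Here $Y_+$ is $Y$ with a disjoint basepoint.

\begin{enumerate}[(F1)]
\item For a connected CW complex $Y$, the algebra $H_*(\Omega\Sigma Y; \F)$ is naturally the tensor algebra on $\tilde{H}_*(Y; \F)$ \cite{BS}.

\item Let $W$ be a wedge of spheres of odd dimensions $\geq 3$, with finitely many in each dimension. Then $\Omega W$ is weakly equivalent to a weak product of spaces $\Omega S^m$ with $m \geq 3$ odd, each $m$ occurring finitely often \cite{Hi}. If $P$ is standard then $S^3 \wedge P_+$ is homotopy equivalent to such a wedge \cite{J}.

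\item Let $Y$ be simply connected and let $Z(Y)$ be the homotopy fibre of the collapse $S^3 \vee Y \rightarrow Y$. Then $Z(Y)$ is weakly equivalent to $S^3 \wedge (\Omega Y)_+$, and multiplication of loops gives a weak equivalence $\Omega Z(Y) \times \Omega Y \rightarrow \Omega(S^3 \vee Y)$, both naturally in $Y$ \cite{Gr}. The algebra $H_*(\Omega(S^3 \vee Y); \F)$ is generated by $H_*(\Omega Y; \F)$ and the generator of $H_2(\Omega S^3; \F)$ \cite{AH}.

\item If $Y$ is simply connected and $H_*(\Omega Y; \F)$ is a tensor algebra, then the homology suspension $\sigma$ induces an isomorphism from the indecomposable quotient of $\tilde{H}_*(\Omega Y; \F)$ to $\tilde{H}_{* + 1}(Y; \F)$. Indeed the bar spectral sequence \cite{RS} collapses, as a tensor algebra has $\operatorname{Tor}_i(\F, \F) = 0$ for $i \geq 2$.
\end{enumerate}

No local hypothesis on $Y$ is needed in (F3). The space $S^3 \vee Y$ is obtained from $Y$ by attaching a cell, so one may replace $Y$ by the realization of its singular complex. In particular (F3) applies to $\E_I = S^3 \vee \E_{I \setminus \{i\}}$.

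Elements of $I^n$ are \emph{words} of length $n$. Let $T_I^n$ be the vector space of all functions $I^n \rightarrow \F$. We make $T_I = \bigoplus_{n \geq 0} T_I^n$ into a graded algebra by setting $(uv)(ww') = u(w)v(w')$ for $u \in T_I^a$, $v \in T_I^b$, $w \in I^a$ and $w' \in I^b$. Let $x_i \in T_I^1$ be the indicator function of the letter $i$.

If $J$ is finite then (F1) identifies $H_*(\Omega\E_J; \F)$ with $T_J$, where $T_J^n$ lies in degree $2n$. Retractions correspond to restriction of functions. The retractions of $\E_I$ onto its finite subwedges therefore define an algebra homomorphism $$\theta: H_*(\Omega\E_I; \F) \rightarrow T_I,$$ which vanishes in odd degrees. From now on $I$ is infinite.

\end{subsection}

\begin{subsection}{Factoring through standard spaces}

All factorizations in this subsection are up to homotopy.

\begin{lemma}\label{section}
Let $P_0, P_1, \ldots$ be standard spaces in which only finitely many distinct spaces $\Omega S^m$ occur as factors, and let $K$ be a finite complex. Each map $K \rightarrow \prod_{i \in \omega} P_i$ factors through a section of the projection onto $\prod_{i < j} P_i$, for some $j$.
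\end{lemma}

\begin{proof}
The skeleta of $K$ give the group $[K, \Omega S^m]$ a finite normal series with finitely generated abelian quotients. Hence all of its subgroups are finitely generated. Choose $j$ so that, for each $m$, the subgroup generated by all coordinates of the given map which lie in $[K, \Omega S^m]$ is generated by those belonging to $P_0, \ldots, P_{j - 1}$. Each remaining coordinate is homotopic to a group word in these. Evaluating these words on loops defines the section.
\end{proof}

Call a map $\rho: P \rightarrow \Omega\E_I$ from a standard space \emph{faithful} if $\theta \circ \rho_*$ is injective on $H_*(P; \F)$ for every $\F$. The homology of $P$ is finite-dimensional in each degree. So it is equivalent to ask that, for each $\F$ and $q$, the composition $P \rightarrow \Omega\E_J$ be injective on $\F$-homology in degrees $\leq q$ for all sufficiently large finite $J \subseteq I$.

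\begin{lemma}\label{factor}
Every map $f$ from a finite complex $K$ to $\Omega\E_I$ factors through a faithful map from a standard space.
\end{lemma}

\begin{proof}
If $K$ is empty we use a point. Otherwise we induct on $d = \dim K$. Take $I = \omega$, and write $\E_{\geq i}$ and $\E_{[i, m]}$ for the subspaces indexed by the indicated intervals. Let $Z_i = Z(\E_{\geq i + 1})$. Starting from $f_0 = f$, we obtain from (F3) maps $g_i: K \rightarrow \Omega Z_i$ and $f_{i + 1}: K \rightarrow \Omega\E_{\geq i + 1}$ whose product is homotopic to $f_i$ in $\Omega\E_{\geq i}$.

The adjoint of $g_i$ is defined on a finite complex of dimension $d + 1$. By (F3) and cellular approximation it factors through $S^3 \wedge (K_i)_+$, where $K_i$ is a finite subcomplex of a CW approximation of $\Omega\E_{\geq i + 1}$ which is empty or has dimension at most $d - 2$. By induction $K_i \rightarrow \Omega\E_{\geq i + 1}$ factors through a faithful map $P_i' \rightarrow \Omega\E_{\geq i + 1}$. Thus $g_i$ factors through $\Omega W_i \rightarrow \Omega Z_i$, where $W_i = S^3 \wedge (P_i')_+$. Decompose $\Omega W_i$ as in (F2), and let $P_i$ be the product of the factors $\Omega S^m$ with $m \leq d + 1$. The other factors are $d$-connected, so $g_i$ factors through the standard space $P_i$. We have now found maps $h_i: K \rightarrow P_i$ and $$\mu_i: P_i \rightarrow \Omega W_i \rightarrow \Omega Z_i \rightarrow \Omega\E_{\geq i}$$ such that $f_i$ is homotopic to $(\mu_i \circ h_i) \cdot f_{i + 1}$ in $\Omega\E_{\geq i}$.

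Put $t_i = 1 - 2^{-i}$. Define $\mu: \prod_i P_i \rightarrow \Omega\E_{\omega}$ by sending $(p_i)_i$ to the loop which traverses $\mu_i(p_i)$ on $[t_i, t_{i + 1}]$. This is continuous because the diameter of $\E_{\geq i}$ tends to zero. Moreover $f$ is homotopic to $\mu \circ (h_i)_i$. To see this, perform the $i$th homotopy during the time interval $[t_i, t_{i + 1}]$, on the portion $[t_i, 1]$ of each loop. After time $t_i$ only that portion moves, and it stays in $\E_{\geq i}$, so the homotopy is continuous at time $1$.

By Lemma \ref{section} the map $(h_i)_i$ factors through a section $\tau$ defined on some $P = \prod_{i < j} P_i$. So $f$ factors through $\rho = \mu \circ \tau$, and it remains to show that $\rho$ is faithful. Note that $\rho(p)$ is the product of $\mu_0(p_0), \ldots, \mu_{j - 1}(p_{j - 1})$ and a loop in $\E_{\geq j}$ depending on $p$. Fix $\F$ and $q$, and let $m > j$. Repeated use of (F3) gives a weak equivalence $$\prod_{i < j} \Omega Z(\E_{[i + 1, m]}) \times \Omega\E_{[j, m]} \rightarrow \Omega\E_{[0, m]}.$$ Compose $\rho$ with the retraction to $\Omega\E_{[0, m]}$, lift through this equivalence, and forget the last factor. By naturality the result is the product of the maps $$P_i \rightarrow \Omega W_i \rightarrow \Omega Z(\E_{[i + 1, m]}) \qquad (i < j).$$ The first arrow is the inclusion of a factor. The second is obtained by applying $\Omega\Sigma$ to $S^2 \wedge (P_i')_+ \rightarrow S^2 \wedge (\Omega\E_{[i + 1, m]})_+$. For large $m$ this last map is injective on $\F$-homology in degrees $\leq q$, by faithfulness, and then so is the second arrow, by (F1). The K\"unneth theorem finishes the proof.
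\end{proof}

Each homology class is carried by a finite complex, so Lemma \ref{factor} shows that $\theta$ is injective. We identify $H_*(\Omega\E_I; \F)$ with its image, a graded subalgebra $B_I = \bigoplus_n B_I^n$ of $T_I$.

\end{subsection}

\begin{subsection}{Decomposable functions}

For a graded algebra $B$ let $B^+$ be the part of positive length. Let $D_I^n$ be the part of $(T_I^+)^2$ of length $n$, that is, the set of finite sums of products of two functions of positive lengths adding to $n$. Its elements are called \emph{decomposable}. Note that $D_I^1 = 0$.

For a word $w$, and a function $u$ of at least the same length, define $(\partial_w u)(w') = u(ww')$ and $(\partial^w u)(w') = u(w'w)$. The algebra $B_I$ is closed under these operations. It is enough to check this when $w$ is a letter $i$. By (F3), $B_I$ is spanned by products $b_0x_ib_1 \cdots x_ib_r$ in which each $b_l \in B_I$ is homogeneous and vanishes on all words containing $i$. The operator $\partial_i$ either annihilates such a product or, if $b_0$ is a scalar, deletes the first $x_i$. The case of $\partial^i$ is symmetric.

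The next proof is Cohn's method of transductions \cite{Cohn}.

\begin{lemma}\label{free}
A graded unital subalgebra $B \subseteq T_I$ which is closed under all $\partial_w$ is a tensor algebra. In particular $B_I$ and $T_I$ are tensor algebras.
\end{lemma}

\begin{proof}
Let $V$ be a graded complement of $(B^+)^2$ in $B^+$. It suffices to show that the surjection $B \otimes V \rightarrow B^+$ is injective. Suppose that $\sum_l b_lv_l = 0$, where the $v_l$ are distinct members of a homogeneous basis of $V$ and the $b_l \in B$ are homogeneous and nonzero. Let $a$ be the least length of a $b_l$, and let $w$ be a word of length $a$ on which some $b_l$ of length $a$ is nonzero. Then $\sum_l (\partial_w b_l)v_l = 0$. The terms with $b_l$ of length $a$ add up to a nonzero element of $V$ and the others lie in $(B^+)^2$, a contradiction.
\end{proof}

\begin{lemma}\label{inert}
$B_I^n \cap D_I^n \subseteq (B_I^+)^2$.
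\end{lemma}

\begin{proof}
For $1 \leq a \leq n$ let $D(a)$ be the span of the products $uv \in T_I^n$ in which $u$ has length at least $a$ and $v$ has positive length. Thus $D(1) = D_I^n$ and $D(n) = 0$. It suffices to show that, for $a < n$, each $f \in B_I \cap D(a)$ is congruent modulo $(B_I^+)^2$ to an element of $D(a + 1)$.

A linear map $p: T_I^a \rightarrow T_I^a$ acts on a function of length at least $a$ by being applied to the first $a$ letters, with the others held fixed. If $u$ has length at least $a$ then $p(uv) = p(u)v$. In particular $p$ preserves $D(a + 1)$.

First take $p$ to be any linear projection onto $B_I^a$. It fixes $f$, since $\partial^w f \in B_I^a$ for each word $w$ of length $n - a$. So we may write $f = \sum_{l = 1}^r u_lv_l + g$ with $u_l \in B_I^a$ and $g \in D(a + 1)$. We may assume that the $u_l$ are linearly independent and, after a change of basis, that there are words $w_1, \ldots, w_r$ for which $(u_l(w_{l'}))$ is the identity matrix. Now take $p(u) = \sum_l u(w_l)u_l$. This fixes each $u_l$, so $f - p(f) = g - p(g) \in D(a + 1)$. Finally $p(f) = \sum_l u_l(\partial_{w_l}f) \in (B_I^+)^2$.
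\end{proof}

\begin{lemma}\label{homology}
The following hold.
\begin{enumerate}
\item Each class in $H_{2n + 1}(\E_I; \F)$ has the form $\sigma(u)$ with $u \in B_I^n$, and $\sigma(u) = 0$ if and only if $u$ is decomposable.
\item The group $\tilde{H}_q(\E_I)$ is trivial for even $q$ and torsion-free for odd $q$. Hence $\tilde{H}_q(\E_I; \F) = \tilde{H}_q(\E_I) \otimes \F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (F4) and Lemmas \ref{free} and \ref{inert}. We also get $\tilde{H}_q(\E_I; \F) = 0$ for even $q$, so by universal coefficients the odd integral groups are torsion-free. Every mod $p$ class of a standard space is the reduction of an integral class. By Lemma \ref{factor} and (1) the same is true for $\E_I$. Hence the even integral groups are torsion-free as well, and they vanish rationally.
\end{proof}

We record one further property of $B_I$. A \emph{shuffle} of two words is obtained by interleaving them, keeping the order within each. Shuffles are counted with multiplicity.

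\begin{lemma}\label{shuffle}
Let $u \in B_I^n$ and $0 < a < n$. The function which sends $(w, w') \in I^a \times I^{n - a}$ to the sum of the values of $u$ on the shuffles of $w$ and $w'$ is a finite sum of functions of the form $u'(w)u''(w')$.
\end{lemma}

\begin{proof}
The diagonal map of $\Omega\E_I$ gives a coproduct $B_I \rightarrow B_I \otimes B_I$, with values in the ordinary tensor product. For a finite wedge the coproduct is the algebra homomorphism which makes each $x_i$ primitive, and its value at $(w, w')$ is the stated sum. Now use naturality with respect to the retractions.
\end{proof}

\end{subsection}

\end{section}

\begin{section}{A strategy for isolating a homology class}\label{strategysection}

In this section we reduce Theorem \ref{themain} to linear algebra.

A \emph{block group} is a direct sum $M = \bigoplus_{j \geq 1} M_j$ of nontrivial finitely generated free abelian groups, each with a chosen basis. Its \emph{tails} are the subgroups $M_{\geq j} = \bigoplus_{i \geq j} M_i$. Let $I$ be the union of the bases and write $\E(M)$ for $\E_I$. The finite wedge $\E(M_j)$ which corresponds to the $j$th block has $H^3(\E(M_j)) = M_j$. We regard $T_I^n$ as the space of all multilinear maps $M^n \rightarrow \F$, which we call \emph{$n$-forms} on $M$.

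Write $u \approx u'$ if the restriction of $u - u'$ to some tail is decomposable. The space $\E(M)$ is the wedge of $\E(M_{\geq j})$ with finitely many $3$-spheres, so the retraction is an isomorphism on homology above degree $3$. By Lemma \ref{homology} this gives
\begin{equation}\label{tail}
\sigma(u) = 0 \quad \text{whenever } n \geq 2,\ u \in B_I^n \text{ and } u \approx 0.
\end{equation}

A \emph{block map} is a homomorphism $\phi: M' \rightarrow M$ of block groups such that, for some $e \in \{0, 1\}$, we have $\phi(M_j') \subseteq M_{j + e}$ for all $j$. For each $j$ choose a based map $\E(M_{j + e}) \rightarrow \E(M_j')$ inducing $\phi$ on $H^3$, and collapse $\E(M_1)$ if $e = 1$. Together these define a continuous map $\hat{\phi}: \E(M) \rightarrow \E(M')$. It is compatible with the retractions onto finitely many blocks. Its effect on loop space homology is therefore the pullback $$(\phi^*u)(v_1, \ldots, v_n) = u(\phi v_1, \ldots, \phi v_n).$$

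\begin{definition}
A \emph{condition} on $M$ is a finite formal sum $\sum_r \varepsilon_r\phi_r$, where $\varepsilon_r = \pm 1$ and the $\phi_r$ are block maps from one block group $M'$ to $M$. A class $h \in \tilde{H}_*(\E(M); \F)$ \emph{satisfies} the condition if $\sum_r \varepsilon_r(\hat{\phi}_r)_*h = 0$.
\end{definition}

By Lemma \ref{homology}, the class $\sigma(u)$ satisfies the condition if and only if the form $\sum_r \varepsilon_r\phi_r^*u$ is decomposable.

\begin{lemma}\label{cone}
Suppose that we are given a block group $M$, finitely many conditions on $M$, and a class $z \in H_{2k + 1}(\E(M))$. Suppose that for every $\F$ the image of $z$ in $\tilde{H}_*(\E(M); \F)$ is nonzero, and that its multiples are exactly the classes satisfying all of the conditions. Then Theorem \ref{themain} holds for $n = 2k + 3$.
\end{lemma}

\begin{proof}
Write $\E = \E(M)$, and let $\E_1, \ldots, \E_m$ be the earrings which are the targets of the maps $\hat{\phi}_r$ in the respective conditions. The conditions define a homomorphism $$\Psi: \tilde{H}_*(\E) \rightarrow \bigoplus_{l = 1}^m \tilde{H}_*(\E_l)$$ of torsion-free groups. By Lemma \ref{homology} (2) and the hypothesis, the kernel of $\Psi \otimes \F$ is spanned by $z$.

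Taking $\F = \Q$ we see that $\ker\Psi$ has rank one and contains $z$. As $z$ is divisible by no prime, $\ker\Psi = \Z z$. The cokernel of $\Psi$ is torsion-free. Indeed if $ph' = \Psi(h)$ with $p$ prime, then taking $\F = \Z/p$ gives $h = cz + ph_1$ for some $c \in \Z$ and some $h_1$, whence $h' = \Psi(h_1)$.

Let $S$ denote unreduced suspension, and let $Y$ be the union of $S\E_1, \ldots, S\E_m$ with their south poles identified to a basepoint. A map $\hat{\phi}: \E \rightarrow \E_l$ gives a map $\E \rightarrow \Omega Y$, sending $x$ to the loop which goes up the meridian through $\hat{\phi}(x)$ and comes down the meridian through $o$. Multiply together these maps for all terms of all the conditions, reversing the loops in terms with sign $-1$. The adjoint is a map $S\E \rightarrow Y$. The poles have conical neighborhoods, so the usual Mayer--Vietoris calculations apply. They show that $\tilde{H}_{* + 1}(Y) = \bigoplus_l \tilde{H}_*(\E_l)$ and that our map induces $\Psi$, shifted by one degree.

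Let $X$ be the mapping cone of $S\E \rightarrow Y$. It is a connected Hausdorff quotient of a finite disjoint union of Peano continua, and so is a Peano continuum. It is the union of the $4$-dimensional compact set $Y$ and an open cone on the $4$-dimensional compact space $S\E$, so $\dim X \leq 5$ by the countable sum theorem. The reduced homology of $S\E$ and of $Y$ is concentrated in even degrees. The exact sequence of the mapping cone therefore identifies the odd degree homology of $X$ with $\ker\Psi$, shifted by two degrees, and the reduced even degree homology with the cokernel of $\Psi$, shifted by one.
\end{proof}

\end{section}

\begin{section}{Diagonal forms}\label{diagonal}

The class which we will isolate is represented by a form supported on the diagonal blocks. We show here that such forms are not decomposable, and that they can be recognized by finitely many conditions. Fix $k \geq 2$.

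Call a $k$-form \emph{split} if it is a finite sum of products of two forms in complementary nonempty sets of the $k$ arguments. Decomposable forms are split, and split forms remain split when their arguments are permuted. The following is a form of Naslund's lemma on the partition rank of a diagonal tensor \cite{N}. We include the familiar proof by singular loci.

\begin{lemma}\label{split}
Let $u$ be a $k$-form. Suppose that there are elements $e_{ij}$, for $1 \leq i \leq k$ and $j \in \omega$, such that $u(e_{1j_1}, \ldots, e_{kj_k}) \neq 0$ if and only if $j_1 = \cdots = j_k$. Then $u$ is not split.
\end{lemma}

\begin{proof}
Suppose that $u$ is a sum of $r$ products. Substituting $\sum_{j = 0}^r y_{ij}e_{ij}$ for the $i$th argument gives a polynomial identity $$\sum_{j = 0}^r c_jy_{1j} \cdots y_{kj} = \sum_{l = 1}^r U_lV_l,$$ where each $c_j \neq 0$ and the $U_l$ and $V_l$ have no constant term. Work over the algebraic closure of $\F$. All partial derivatives of the right side vanish on the common zero set of the $U_l$ and $V_l$, which is nonempty and so has codimension at most $2r$. The partial derivatives of the left side vanish together only where, for each $j$, at least two of $y_{1j}, \ldots, y_{kj}$ are zero. That set has codimension $2r + 2$, a contradiction.
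\end{proof}

For each $j \geq 1$ use the Chinese remainder theorem to choose monic polynomials $f_j \in \Z[s]$ of degree $j$ and $g_j \in \Z[t]$ of degree $j + 1$ which are irreducible modulo every prime $p \leq j + 1$. They are then irreducible over $\Q$. Put $$\OO_j = \Z[s, t]/(f_j, g_j), \qquad N = \bigoplus_{j \geq 1} \OO_j.$$ We make $N$ a block group by giving $\OO_j$ the basis of monomials $s^at^b$ with $a < j$ and $b \leq j$. For $v \in N$ we write $v^{(j)}$ for the component in $\OO_j$.

If $j$ is at least the characteristic of $\F$ then $\OO_j \otimes \F$ is a tensor product of two field extensions of coprime degrees, so it is a field. This has two consequences.

\begin{enumerate}[(a)]
\item Each nonzero element of $\F[s, t]$ is invertible in $\OO_j \otimes \F$ for all large $j$.
\item If $j \neq j'$ are both at least the characteristic of $\F$, then $f_j$ is zero in $\OO_j$ and is invertible in $\OO_{j'} \otimes \F$.
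\end{enumerate}

For a form $u$ on $N$, let $s_iu$ and $t_iu$ be the forms obtained by multiplying the $i$th argument by $s$ and by $t$ respectively. These operators commute with one another and preserve decomposability.

\begin{lemma}\label{rigid}
Let $u$ be a $k$-form on $N$ such that $(s_i - s_{i'})u$ and $(t_i - t_{i'})u$ are decomposable for all $i, i'$. Then there are homomorphisms $\lambda_j: \OO_j \rightarrow \F$ such that $$u \approx \sum_j \lambda_j(v_1^{(j)} \cdots v_k^{(j)}),$$ where $v_1, \ldots, v_k$ denote the arguments.
\end{lemma}

\begin{proof}
Let $\overline{T}$ be the direct limit, under restriction, of the algebras of forms on the tails of $N$. Let $Q = \bigoplus_{n \geq 1} Q^n$ be $\overline{T}^+/(\overline{T}^+)^2$, and let $\overline{D}$ be the part of $(\overline{T}^+)^2$ of length $k$. Each algebra in the direct system is a tensor algebra by Lemma \ref{free}. Passing to the limit, we see that multiplication induces isomorphisms $Q^{\otimes r} \simeq (\overline{T}^+)^r/(\overline{T}^+)^{r + 1}$. So $\overline{D}$ has a finite filtration, preserved by all the $s_i$ and $t_i$, whose quotients are direct sums of spaces
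\begin{equation}\label{pieces}
Q^{n_1} \otimes \cdots \otimes Q^{n_r} \qquad (r \geq 2,\ n_1 + \cdots + n_r = k).
\end{equation}

By (a), a nonzero element of $\F[s, t]$ acts invertibly on $N_{\geq j} \otimes \F$ for large $j$. Applying its inverse to one argument of a form preserves decomposability. Thus each of the $n$ arguments makes $Q^n$ into a vector space over the field $L = \F(s, t)$. In \eqref{pieces} the first and the last argument belong to different tensor factors. Through these two arguments, \eqref{pieces} is therefore a free module over $L \otimes_{\F} L$, which is a localization of the polynomial ring $\F[s_1, t_1, s_k, t_k]$.

Put $\xi = s_1 - s_k$ and $\eta = t_1 - t_k$. On the polynomial ring, $\xi$ is injective and $\eta$ is injective on the cokernel of $\xi$. This property of a module is preserved by localization, by direct sums and, by the snake lemma, by extensions. Hence $\overline{D}$ has it.

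Now regard $u$ as an element of $\overline{T}$. Both $\xi u$ and $\eta u$ lie in $\overline{D}$, and $\eta(\xi u) = \xi(\eta u) \in \xi\overline{D}$. Therefore $\xi u = \xi d$ for some $d \in \overline{D}$. Put $u' = u - d$. If $\zeta$ is any of the operators $s_i - s_{i'}$ or $t_i - t_{i'}$, then $\zeta u' \in \overline{D}$ and $\xi\zeta u' = \zeta\xi u' = 0$. As $\xi$ is injective on $\overline{D}$ we get $\zeta u' = 0$.

These finitely many equations hold for a representative of $u'$ on some tail. On that tail, multiplication by a polynomial in $s$ and $t$ can be moved freely from one argument of $u'$ to another. By (b), on a smaller tail $u'$ vanishes whenever two of its arguments lie in different blocks. If all arguments lie in $\OO_j$ then $u'(v_1, \ldots, v_k) = u'(v_1 \cdots v_k, 1, \ldots, 1)$. We take $\lambda_j(v) = u'(v, 1, \ldots, 1)$ for large $j$, and $\lambda_j = 0$ otherwise.
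\end{proof}

\end{section}

\begin{section}{Conditions with a single solution}\label{conditions}

In this section we prove the following.

\begin{lemma}\label{single}
For each $k \geq 2$ there are $M$, conditions and $z$ as in the hypothesis of Lemma \ref{cone}.
\end{lemma}

Let $M = N^k$, with blocks $M_j = \OO_j^k$, and let $\epsilon_a: N \rightarrow M$ be the inclusion of the $a$th coordinate. For an $n$-form $u$ on $M$ and a word $\alpha \in \{1, \ldots, k\}^n$, define an $n$-form on $N$ by $$u_{\alpha}(v_1, \ldots, v_n) = u(\epsilon_{\alpha_1}v_1, \ldots, \epsilon_{\alpha_n}v_n).$$ The form $u$ is the sum of its \emph{components} $u_{\alpha}$, composed with the coordinate projections. So $u$ is decomposable if and only if all $u_{\alpha}$ are, and $u \approx 0$ if and only if all $u_{\alpha} \approx 0$. We use the same notation for forms on $N^{k + 1}$. An \emph{ordering} is a word in which each of $1, \ldots, k$ occurs exactly once.

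Let $\pi: \OO_j \rightarrow \Z$ take the coefficient of the basis element $1$. We also view $\pi$ as a projection of $\OO_j$ onto its subgroup $\Z \cdot 1$. Define a symmetric $k$-form on $N$ by $$\delta(v_1, \ldots, v_k) = \sum_j \pi(v_1^{(j)} \cdots v_k^{(j)}).$$ By Lemma \ref{split}, applied to the identity elements of the rings $\OO_j$, the restriction of $\delta$ to a tail is never split, whichever $\F$ is used.

Here are the conditions.

\begin{enumerate}[(C1)]
\item For each $a \leq k$ the condition $\phi'' - \phi - \phi'$. Here $\phi, \phi', \phi'': N^{k + 1} \rightarrow M$ send $(v_1, \ldots, v_{k + 1})$ to the $k$-tuple obtained from $(v_1, \ldots, v_k)$ by replacing $v_a$ with $v_a$, with $v_{k + 1}$, and with $v_a + v_{k + 1}$ respectively.

\item For all $a < b \leq k$ the conditions $m_{a, s} - m_{b, s}$ and $m_{a, t} - m_{b, t}$. Here $m_{a, s}$ and $m_{a, t}$ are the endomorphisms of $M$ which multiply the $a$th coordinate by $s$ and by $t$, and fix the other coordinates.

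\item The condition $\psi - \chi$. Here $\psi: M \rightarrow M$ fixes the first coordinate and applies $\pi$ to each block of every other coordinate. The map $\chi: M \rightarrow M$ acts in every coordinate by sending $v \in \OO_j$ to $\pi(v) \cdot 1 \in \OO_{j + 1}$.

\item The conditions $\gamma - \operatorname{id}$, where $\gamma: M \rightarrow M$ runs through the permutations of the first $k - 1$ coordinates.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{single}]
We construct $z$, and then show that the conditions have no other solutions.

\medskip
\noindent\textbf{Step 1: the class $z$.} Consider the Lie polynomial $$\ell(y_1, \ldots, y_k) = \sum_{\gamma} [y_{\gamma(1)}, [y_{\gamma(2)}, \ldots [y_{\gamma(k - 1)}, y_k] \ldots ]],$$ where $\gamma$ runs through the permutations of $\{1, \ldots, k - 1\}$. For an ordering $\alpha$ let $\ell_{\alpha} \in \Z$ be the coefficient of $y_{\alpha_1} \cdots y_{\alpha_k}$ in $\ell$. These coefficients are unchanged by permuting the letters $1, \ldots, k - 1$, and $\ell_{\alpha} = 1$ if $\alpha$ ends in $k$. Let $u^0$ be the $k$-form on $M$ with $u^0_{\alpha} = \ell_{\alpha}\delta$ for orderings $\alpha$, and with all other components zero.

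As an element of the tensor algebra of $\E(M_j)$, the restriction of $u^0$ to $M_j$ is $$\sum_{e_1, \ldots, e_k} \pi(e_1 \cdots e_k)\,\ell(x_{\epsilon_1e_1}, \ldots, x_{\epsilon_ke_k}),$$ where the $e_a$ run through the basis of $\OO_j$. This is an integral Lie polynomial in the generators. Samelson products map to commutators in homology \cite{Sam}, so it is the Hurewicz image of a based map $S^{2k} \rightarrow \Omega\E(M_j)$. The infinite product of these maps, over all $j$, is a continuous map $S^{2k} \rightarrow \Omega\E(M)$. Retracting onto finitely many blocks shows that, for each $\F$, its Hurewicz image is $u^0$. Let $z \in H_{2k + 1}(\E(M))$ be the homology suspension of its integral Hurewicz image. The image of $z$ with coefficients in $\F$ is $\sigma(u^0)$, which is nonzero because $\delta$ is not decomposable.

Each condition annihilates the form $u^0$. For (C1) this is because $u^0$ is supported on orderings, so that each term is additive in the $a$th coordinate. For (C2) and (C4) it is clear from the definitions of $\delta$ and $\ell$. For (C3), both $\psi^*u^0$ and $\chi^*u^0$ have $\alpha$-component $\ell_{\alpha}\sum_j \pi(v_1^{(j)}) \cdots \pi(v_k^{(j)})$. So $\sigma(u^0)$ satisfies the conditions.

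\medskip
\noindent\textbf{Step 2: only orderings occur.} Fix $\F$. Let $h = \sigma(u) \in H_{2n + 1}(\E(M); \F)$ satisfy all of the conditions, where $u$ is an $n$-form coming from the loop space. Fix $a$, and consider the decomposable form $(\phi'')^*u - \phi^*u - (\phi')^*u$ given by (C1). If $a$ does not occur in $\alpha$ then the $\alpha$-component of this form is $-u_{\alpha}$. If $a$ occurs at least twice in $\alpha$, let $\alpha'$ be obtained by changing one occurrence to $k + 1$. Then the $\alpha'$-component of this form is $u_{\alpha}$. Hence $u_{\alpha}$ is decomposable unless $\alpha$ is an ordering. If $n \neq k$ we conclude that $h = 0$. Assume from now on that $n = k$.

\medskip
\noindent\textbf{Step 3: each component is a multiple of $\delta$.} Let $\alpha$ be an ordering. By (C2) the form $u_{\alpha}$ satisfies the hypothesis of Lemma \ref{rigid}, so $$u_{\alpha} \approx \sum_j \lambda_j(v_1^{(j)} \cdots v_k^{(j)})$$ for some $\lambda_j: \OO_j \rightarrow \F$. Let $i$ be the position with $\alpha_i = 1$. The $\alpha$-components of $\psi^*u$ and $\chi^*u$ are obtained from $u_{\alpha}$ by applying, to each argument, a homomorphism which carries every tail into itself. This operation respects $\approx$. So (C3) gives $$\sum_j \nu_j(v_i^{(j)}) \prod_{i' \neq i} \pi(v_{i'}^{(j)}) \approx 0, \qquad \text{where } \nu_j = \lambda_j - \lambda_{j + 1}(1)\pi.$$ Suppose that $\nu_j \neq 0$ for infinitely many $j$. For these $j$ use an element of $\OO_j$ outside the kernel of $\nu_j$ in position $i$, and the element $1 \in \OO_j$ in the other positions. This contradicts Lemma \ref{split}. Thus $\lambda_j = \lambda_{j + 1}(1)\pi$ for all large $j$. Evaluating at $1$ shows that $\lambda_j(1)$ is eventually a constant $c_{\alpha} \in \F$, and so $$u_{\alpha} \approx c_{\alpha}\delta.$$

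\medskip
\noindent\textbf{Step 4: the coefficients.} Since $\delta \not\approx 0$, conditions (C4) show that all orderings $\alpha$ which end in $k$ have the same coefficient $c_{\alpha}$. Subtracting that multiple of $u^0$ from $u$, we may assume that $c_{\alpha} = 0$ for these orderings.

We claim that then $c_{\alpha} = 0$ for every ordering. The argument uses the shuffle relations which characterize Lie elements \cite{Ree}, and is an induction on the number of letters which follow $k$ in $\alpha$. Write $\alpha = \beta\beta'$, where $\beta$ ends in $k$ and $\beta'$ is nonempty. By Lemma \ref{shuffle} the form $$(v_1, \ldots, v_k) \mapsto \sum_{\alpha'} u_{\alpha'}(v_{\alpha'_1}, \ldots, v_{\alpha'_k})$$ is split, where $\alpha'$ runs through the shuffles of $\beta$ and $\beta'$. By Step 3 and the symmetry of $\delta$, on some tail this form differs from $(\sum_{\alpha'} c_{\alpha'})\delta$ by a split form. As $\delta$ is not split on any tail, $\sum_{\alpha'} c_{\alpha'} = 0$. In each shuffle other than $\alpha$, fewer letters follow $k$ than in $\alpha$. So $c_{\alpha} = 0$ by induction.

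Now $u_{\alpha} \approx 0$ for every word $\alpha$, so $u \approx 0$, and $\sigma(u) = 0$ by \eqref{tail}. Thus the class $h$ with which we began is a multiple of $\sigma(u^0)$.
\end{proof}

\end{section}

\begin{section}{The proofs of Theorems \ref{themain} and \ref{allgroups}}\label{Concludingarg}

\begin{proof}[Proof of Theorem \ref{themain}]
For $n = 1, 3, 5$ let $X_n = S^n$. For $n = 2k + 3$ with $k \geq 2$ apply Lemmas \ref{single} and \ref{cone}.
\end{proof}

For Theorem \ref{allgroups} we need to compactify a space without changing its homology. We use the standard device of the topologist's sine curve (compare \cite{V}).

\begin{lemma}\label{compactify}
Let $Y$ be a path connected, locally compact, separable metric space of dimension at most $d$, where $d \geq 1$. There is a path connected compact metric space of dimension at most $d$ with the same homology groups as $Y$.
\end{lemma}

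\begin{proof}
We may assume that $Y$ is not compact. Choose a proper map $h: Y \rightarrow [0, \infty)$, and let $Y \cup \{\infty\}$ be the one-point compactification. In $(Y \cup \{\infty\}) \times [-1, 1]$ let $Y'$ be the union of the graph of $\sin \circ\, h$ and the arc $J = \{\infty\} \times [-1, 1]$. This is a compact metrizable space of dimension at most $d$. No path joins the graph to $J$, since $h$ would tend to infinity as the path first reached $J$, and $\sin \circ\, h$ would have no limit. So the path components of $Y'$ are $J$ and a copy of $Y$. Attach an arc to $Y'$ with one endpoint in each component. By the Mayer--Vietoris sequence this does not change the homology in positive degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allgroups}]
For each $n \geq 1$ choose a connected countable $2$-complex $K_n$ with $H_1(K_n) \simeq A_n$ and $H_2(K_n) = 0$, using a free resolution of $A_n$ of length one. After a homotopy equivalence we may assume that $K_n$ is a locally finite simplicial complex of dimension at most $2$ \cite[Theorem 13]{W}. Fix a vertex $v_n$ of $K_n$.

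(1) For even $n \geq 2$ let $Y_n$ be obtained from $X_{n - 1} \times K_n$ by attaching a cone on $X_{n - 1} \times \{v_n\}$. This is a path connected, locally compact, separable metrizable space of dimension at most $7$. The homology of $X_{n - 1}$ is torsion-free, so the K\"unneth theorem gives $$\tilde{H}_q(Y_n) \simeq H_q(X_{n - 1} \times K_n, X_{n - 1} \times \{v_n\}) \simeq H_{q - 1}(X_{n - 1}) \otimes A_n.$$ For even $q$ this group is $A_n$ if $q = n$, and is trivial otherwise.

Form $Y$ by attaching the cone point of $Y_n$ to the point $n$ of the ray $[0, \infty)$, for each even $n \geq 2$. Each compact subset of $Y$ meets only finitely many of the $Y_n$, and the cone points have conical neighborhoods. Hence $\tilde{H}_q(Y) \simeq \bigoplus_n \tilde{H}_q(Y_n)$, and this is $A_q$ for even $q \geq 2$. Now apply Lemma \ref{compactify}.

(2) By (1) there is a path connected compact metric space $X'$ of dimension at most $7$ with $H_{n - 1}(X') \simeq A_n$ for all odd $n \geq 3$. Its unreduced suspension has dimension at most $8$, has $n$th homology $A_n$ for these $n$, and has trivial first homology. Attach $K_1$ to the suspension by identifying $v_1$ with a pole, and apply Lemma \ref{compactify}.
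\end{proof}

If $A_n$ is finitely generated then $K_n$ can be taken finite, and $Y_n$ and its suspension are Peano continua. So in each positive degree every finitely generated abelian group is a homology group of a Peano continuum of dimension at most $8$, as was stated in the introduction.

\end{section}

\end{document}
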